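# Merging Rate of Opinions for Nonparametric Mixtures on Arbitrary Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discrete nonparametric priors are applied to continuous data through kernel mixtures, whose posteriors have no tractable form. For Gaussian location mixtures over a compact interval, we prove that the posteriors of any two Dirichlet or Pitman–Yor processes with regular base probabilities merge *uniformly over all real data sets*. The rate is $n^{-1/2+o(1)}$ in the Wasserstein over Hellinger distance, and the exponent is optimal. A normalized generalized gamma prior with discount $\sigma$ also merges with them on all data, and its worst-case rate is $n^{-1/(2+\sigma)+o(1)}$ on data of range $o(\log n)$. The main tool is a deterministic inequality: the squared Hellinger distance from a mixture to the maximum likelihood mixture is at most its likelihood deficit to the power $1-o(1)$, with constants that do not depend on the data. In the plane, merging can fail even for equivalent priors and bounded data.

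## 1. Introduction

Statisticians who share a model but start from different priors hope that enough data will make them agree. Blackwell and Dubins (1962) proved this *merging of opinions* for absolutely continuous priors and data drawn from the model. In Bayesian nonparametrics the first hypothesis typically fails and the second cannot be checked. Catalano and Lavenant (2023) dropped both, and studied optimal transport distances between posteriors along an arbitrary deterministic sequence of observations. For data modelled directly by a normalized random measure, they found the rate $1/n$ for two Dirichlet processes. For a Dirichlet and a normalized generalized gamma process they found $\max(n^{-1/(1+\sigma)},k/n)$, where $k$ counts the distinct observations. On continuous data this last pair does not merge, and they point out that kernel mixtures are then the appropriate model.

We consider the basic such model (Lo, 1984). With $\varphi$ the standard normal density and $\Theta=[-M,M]$, $M>0$, it reads
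$$
X_1,\dots,X_n\mid G\ \overset{\rm iid}{\sim}\ f_G=\int_\Theta\varphi(\cdot-\theta)\,dG(\theta),\qquad G\sim\Pi. \tag{1}
$$
We ask three questions.

a. Do the posteriors of two nonparametric priors merge on every data sequence?

b. What is the merging rate in the worst case?

c. Which features of the prior change this rate?

The conjugacy used by Catalano and Lavenant is not available for (1). Moreover, $n$ observations see only $n$ values of $f_G$, and on arbitrary data no law of large numbers accounts for the others. The observations may be concentrated on a few points, drift to infinity, or have no limiting distribution.

The first part of this work shows that the likelihood nevertheless controls the whole density. If the average log-likelihood of $G$ is within $\varepsilon$ of the maximum, then $f_G$ is within Hellinger distance $\varepsilon^{1/2-o(1)}$ of the maximizer, for every data set (Theorem 2). Either the observations are spread enough to determine $f_G$ by interpolation, or the optimality conditions force $G$ to concentrate near few points. We show that these two effects complement each other exactly.

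The second part answers the three questions, as summarized in Table 1. The Dirichlet and generalized gamma posteriors now merge even when all observations are distinct. On the other hand, the rate $1/n$ between Dirichlet processes is lost. The discount of a Pitman–Yor process leaves the exponent $1/2$ in the upper bound unchanged, while that of a generalized gamma process lowers it.

**Table 1.** Worst-case merging rates for Dirichlet (DP), Pitman–Yor (PY) and normalized generalized gamma (NGG) priors.

| Priors | Data | Rate | Result |
|---|---|---|---|
| Any two DP or PY | arbitrary | at most $n^{-1/2+o(1)}$ | Corollary 5 |
| Two DP, different concentrations | arbitrary | exactly $n^{-1/2+o(1)}$ | Theorem 6 |
| NGG against DP or PY | arbitrary | at most $n^{-1/(2+2\sigma)+o(1)}$ | Theorem 4 |
| NGG against DP or PY | range $o(\log n)$ | exactly $n^{-1/(2+\sigma)+o(1)}$ | Theorem 7 |
| Equivalent priors in the plane | four points | no merging | Proposition 9 |

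**Relation to previous work.** Our results touch Bayesian asymptotics, the geometry of mixture likelihoods and approximation theory.

*Merging of opinions.* The assumption-free viewpoint and the lifting of a ground metric to posteriors come from Catalano and Lavenant (2023). Diaconis and Freedman (1986) relate weak merging to consistency. For the multinomial model, Diaconis and Freedman (1990) compare the posterior with the empirical frequencies uniformly over all samples. We follow their strategy, with the maximum likelihood mixture in place of the frequencies.

*Contraction rates.* Nearly parametric rates for Gaussian mixtures under i.i.d. sampling from the model are due to Ghosal and van der Vaart (2001) and Scricciolo (2014). Nguyen (2013) and Ascolani (2026) study the mixing measure. The closest Bayesian result is that of Kleijn and van der Vaart (2006), who treat (1) with a Dirichlet prior under misspecification. They assume i.i.d. data with a density, and their Hellinger distance is weighted by that density, so it says little about regions without data. We need no sampling assumption and use the ordinary Hellinger distance.

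*Stability of the maximum likelihood mixture.* The optimality conditions are due to Lindsay (1983). The maximizer is unique on the line (Lindsay and Roeder, 1993) but not always in the plane (Soloff et al., 2025). Zhang (2009) and Ghosh et al. (2026) control approximate maximizers for data generated by a Gaussian mixture. Polyanskiy and Sellke (2025) stress that uniqueness gives no quantitative estimate, and prove local strong concavity for generic data with data-dependent constants. To our knowledge, Theorem 2 is the first quantitative form of uniqueness that is uniform over all data.

*Chebyshev systems.* One-sided approximation by exponential polynomials is classical (Karlin and Studden, 1966), and Wu and Yang (2020) use interpolation and moment comparison for Gaussian mixtures. We combine these ideas with the formula of Harish-Chandra (1957) and Itzykson and Zuber (1980), and with a greedy Newton expansion of the optimality condition.

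**Structure of the paper.** Section 2 introduces the priors and distances, Section 3 states the stability inequality, and Section 4 gives the merging rates. The proofs are in the Supplementary Material after the references.

**Notations.** Positive constants $c,C$ may change from line to line. They depend on $M$ and the priors, but never on $n$ or the data. For $n\ge3$, $L_n$ stands for a factor $\exp(C\log n/\log\log n)=n^{o(1)}$. The standard Gaussian measure is $\gamma$.

## 2. Priors and distances for mixture models

### 2.1 Priors on the mixing measure

Given any $x_{1:n}\in\mathbb R^n$, the posterior is $\Pi_n(dG)\propto\prod_i f_G(x_i)\,\Pi(dG)$, and $\mathbb E_n$ denotes expectation under it. We classify priors by the cost of approximating a finite vector of weights.

**Definition 1.** Let $\Pi$ be the law of $\sum_jp_j\delta_{\theta_j}$, where the $\theta_j$ are i.i.d. from $P_0$ and independent of the weights. Assume that $P_0$ has a density on $\Theta$ bounded away from $0$ and $\infty$. We say that $\Pi$ is of *type* $\sigma\in[0,1)$ if, for all $k\ge1$, $\eta\in(0,1/2]$ and probability vectors $(w_1,\dots,w_k)$,
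$$
\mathbb P\big(\exists\text{ distinct }j_1,\dots,j_k:\ p_{j_l}\ge(1-\eta)w_l\ \ \forall l\big)\ \ge\ \exp\{-Ck\log(k/\eta)-C\eta^{-\sigma}\}. \tag{2}
$$

A prior of type $\sigma$ is also of every larger type. All base probabilities below are as in Definition 1 unless stated otherwise.

The Pitman–Yor process (Pitman and Yor, 1997) has a discount $d\in[0,1)$ and a concentration $\alpha>-d$, and $d=0$ gives the Dirichlet process. The normalized generalized gamma process (Lijoi et al., 2007) is $\tilde\mu/\tilde\mu(\Theta)$, where $\tilde\mu$ is completely random with Lévy intensity $\alpha\,\Gamma(1-\sigma)^{-1}s^{-1-\sigma}e^{-s}\,ds\,dP_0(\theta)$, for $\alpha>0$ and $\sigma\in(0,1)$.

**Proposition 1.** *Every Pitman–Yor process is of type $0$, also after placing a hyperprior on $(\alpha,d)$. A normalized generalized gamma process with discount $\sigma$ is of type $\sigma$.*

### 2.2 Distances between posteriors

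Let $d_H(G,G')=\|\sqrt{f_G}-\sqrt{f_{G'}}\|_{L^2(\mathbb R)}$. Let $\mathrm{BL}(G,G')$ be the supremum of $\int g\,d(G-G')$ over $1$-Lipschitz $g$ with $|g|\le1$. We write $\mathcal W_H$ and $\mathcal W_{\rm BL}$ for the $1$-Wasserstein distances between laws of $G$ built on these two metrics. The $L^1$ distance between two predictive densities is at most $2\mathcal W_H$.

The proofs use a stronger norm. For a finite measure $G$, set
$$
F_G(x)=\frac{f_G(x)}{\varphi(x)}=\int e^{\theta x-\theta^2/2}\,dG(\theta),\qquad \|h\|^2=\int h^2e^{M|x|}\,d\gamma .
$$
For probabilities on $\Theta$ we have $e^{-M^2/2-M|x|}\le F_G(x)\le e^{M|x|}$. Therefore
$$
d_H(G,G')^2\le\mathrm{KL}(f_G\,|\,f_{G'})\le\chi^2(f_G\,|\,f_{G'})\le e^{M^2/2}\|F_G-F_{G'}\|^2. \tag{3}
$$

## 3. Stability of the mixture likelihood

Let $\hat G$ maximize the likelihood over $\mathcal P(\Theta)$; it exists by compactness. The *likelihood deficit* of $G$ is
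$$
\mathcal D(G)=\frac1n\sum_{i=1}^n\log\frac{f_{\hat G}(x_i)}{f_G(x_i)}.
$$

**Theorem 2.** *There is $C=C(M)$ such that, for all $n\ge1$, $x_{1:n}\in\mathbb R^n$, $G\in\mathcal P(\Theta)$ and integers $N\ge1$,*
$$
\|F_G-F_{\hat G}\|^2\le C^N\big(\mathcal D(G)+N^{-N}\big).
$$
*In particular, $\|F_G-F_{\hat G}\|^2\le L_n(\mathcal D(G)+1/n)$ for $n\ge3$.*

Taking the least $N$ with $N^{-N}\le\mathcal D(G)$ bounds all the divergences in (3) by $\mathcal D(G)^{1-o(1)}$ as $\mathcal D(G)\to0$, uniformly in the data. If $\mathcal D(G)=0$, letting $N\to\infty$ recovers the uniqueness of $\hat G$.

The theorem follows from a dual statement. Define
$$
\nu=\frac1n\sum_{i=1}^n\frac{\delta_{x_i}}{F_{\hat G}(x_i)},\qquad q(\theta)=1-\int e^{\theta x-\theta^2/2}\,d\nu(x). \tag{4}
$$
Then $\int q\,d\hat G=0$, and differentiating the likelihood at $\hat G$ towards $\delta_\theta$ gives $q\ge0$ on $\Theta$. With $\psi(t)=t-1-\log t$,
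$$
\mathcal D(G)=\int q\,dG+\Psi(G),\qquad\Psi(G)=\frac1n\sum_{i=1}^n\psi\Big(\frac{F_G(x_i)}{F_{\hat G}(x_i)}\Big). \tag{5}
$$
The first term restricts where $G$ can put mass. The second restricts $f_G$ at the observations.

**Proposition 3.** *Let $\nu$ be any finitely supported positive measure whose function $q$ in (4) is nonnegative on $\Theta$. Let $G,G'$ be subprobabilities on $\Theta$ and $h=F_G-F_{G'}$. Then, for all $N\ge1$ and with $C=C(M)$,*
$$
\|h\|^2\le C^N\Big(\int q\,d(G+G')+\int h^2e^{-M|x|}\,d\nu+N^{-N}\Big).
$$

The proof expands $q$ as a sum of nonnegative terms, choosing interpolation nodes one at a time. While the coefficients stay small, $\nu$ behaves as a quadrature rule for $\gamma$, and each node lets the data control one more dimension of $h$. The first large coefficient makes $\int q\,d(G+G')$ control all the remaining dimensions.

## 4. Merging rate of Bayesian nonparametric mixtures

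We first show that every posterior concentrates around $\hat G$, which does not depend on the prior.

**Theorem 4.** *If $\Pi$ is of type $\sigma$, then*
$$
\sup_{x_{1:n}\in\mathbb R^n}\mathbb E_n\|F_G-F_{\hat G}\|^2\le L_n\,n^{-1/(1+\sigma)}.
$$
*For any two priors $\Pi^1,\Pi^2$ of type $\sigma$ and all $x_{1:n}\in\mathbb R^n$,*
$$
\mathcal W_H(\Pi^1_n,\Pi^2_n)\le L_n\,n^{-1/(2+2\sigma)},\qquad\mathcal W_{\rm BL}(\Pi^1_n,\Pi^2_n)\le C\,\frac{\log\log n}{\log n}.
$$

The theorem extends to any prior whose density with respect to one of type $\sigma$ is bounded above and below, since $\mathbb E_n$ then changes by at most a constant factor on nonnegative functions. It needs more than a prior mass bound, because a single huge observation can make the prior mass of $\{\mathcal D\le1/n\}$ arbitrarily small. We show that this cost appears in both the numerator and the denominator of Bayes' formula.

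### 4.1 Dirichlet and Pitman–Yor processes

Proposition 1 and Theorem 4 give our main conclusion.

**Corollary 5.** *Let $\Pi^1,\Pi^2$ be Dirichlet or Pitman–Yor processes, possibly with different concentrations, discounts and base probabilities. Then*
$$
\sup_{x_{1:n}\in\mathbb R^n}\mathcal W_H(\Pi^1_n,\Pi^2_n)\le n^{-1/2}\exp\Big(\frac{C\log n}{\log\log n}\Big).
$$

The exponent cannot be improved, even on well-specified data.

**Theorem 6.** *Let $\Pi^1,\Pi^2$ be Dirichlet processes with concentrations $\alpha_1\ne\alpha_2$, and let the $x_i$ be i.i.d. standard normal. For each $\epsilon>0$ there is $c>0$ such that, for large $n$, $\mathcal W_H(\Pi^1_n,\Pi^2_n)\ge cn^{-1/2}$ with probability at least $1-\epsilon$. Consequently,*
$$
\sup_{x_{1:n}\in\mathbb R^n}\mathcal W_H(\Pi^1_n,\Pi^2_n)=n^{-1/2+o(1)}.
$$

Without a kernel, two Dirichlet posteriors merge faster than they contract. In a mixture, the concentration parameter still shapes the posterior at the scale $n^{-1/2}$.

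### 4.2 Normalized generalized gamma process

Theorem 4 already shows that a generalized gamma posterior merges with a Dirichlet posterior on all data. When the data are not too spread out, we find the exact exponent.

**Theorem 7.** *Let $\Pi^1$ be a normalized generalized gamma process with discount $\sigma$, and let $\Pi^2$ be of type $0$.*

1. *For all $x_{1:n}$, with $a=\max_i|x_i|$, we have $\mathcal W_H(\Pi^1_n,\Pi^2_n)\le L_n\,e^{Ca}\,n^{-1/(2+\sigma)}$.*
2. *If the $x_i$ are i.i.d. standard normal, then for each $\epsilon>0$ there is $c>0$ such that, for large $n$, $\mathcal W_H(\Pi^1_n,\Pi^2_n)\ge cn^{-1/(2+\sigma)}$ with probability at least $1-\epsilon$.*

*Hence, if $2\sqrt{\log n}\le a_n=o(\log n)$, the worst-case rate over $[-a_n,a_n]^n$ is $n^{-1/(2+\sigma)+o(1)}$.*

Reducing the total weight of the small atoms to $\delta$ costs $\delta^{-\sigma}$ in log prior probability. Keeping that weight costs $n\delta^2$ in log-likelihood, beyond a linear term that the proof absorbs into the prior. The rate balances these two costs.

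### 4.3 Unbounded locations and higher dimension

Base probabilities on the whole line, such as the Gaussian, are covered when the data are bounded.

**Proposition 8.** *Let $\Pi^1,\Pi^2$ be as in Definition 1 with $\sigma=0$, except that their base probabilities have densities on $\mathbb R$ bounded away from $0$ on compact sets. Then $\mathcal W_H(\Pi^1_n,\Pi^2_n)\le L_nn^{-1/2}$ for all $x_{1:n}\in[-R,R]^n$, where $L_n$ depends on $R$.*

**Remark 1.** Some restriction on the locations or on the data is necessary. Take Dirichlet processes with bases $\mathcal N(0,v_1)$ and $\mathcal N(0,v_2)$, $v_1\ne v_2$, fix $n$, and let all observations equal $a\to\infty$. A cluster of size $m$ has marginal likelihood proportional to $\exp\{-a^2m/(2+2mv_i)\}$. By strict subadditivity of $m\mapsto m/(1+mv_i)$, the posterior selects a single cluster. Its location is close to $anv_i/(1+nv_i)$, so the two predictive densities drift apart.

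The dimension matters as well.

**Proposition 9.** *Take the bivariate standard normal kernel and $\Theta=[-1/4,1/4]^2$. Let $\Pi^1$ be the Dirichlet process with concentration $1$ and uniform base, and let*
$$
\Pi^2(dG)=\Big(1+8\int\theta_1\theta_2\,dG(\theta)\Big)\Pi^1(dG).
$$
*If the data cycle through $(\pm4,0),(0,\pm4)$, the $L^1$ distance between the two predictive densities does not tend to $0$.*

Here $\Pi^2$ is a mixture of Dirichlet processes whose density with respect to $\Pi^1$ lies in $[1/2,3/2]$. Equivalence of the priors, which suffices on data drawn from the model, is thus not enough on arbitrary data.

**Remark 2.** We do not know whether $L_n$ can be replaced by a power of $\log n$, or whether the bound on $\mathcal W_{\rm BL}$ is sharp. For the generalized gamma process on unrestricted data, we only locate the exponent between $1/(2+2\sigma)$ and $1/(2+\sigma)$. Kernels with an unknown scale are not covered.

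## References

Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

Blackwell, D. and Dubins, L. (1962). Merging of opinions with increasing information. *Ann. Math. Statist.* 33, 882–886.

Catalano, M. and Lavenant, H. (2023). Merging rate of opinions via optimal transport on random measures. arXiv:2305.06116.

Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* 18, 429–442.

Diaconis, P. and Freedman, D. (1986). On the consistency of Bayes estimates. *Ann. Statist.* 14, 1–26.

Diaconis, P. and Freedman, D. (1990). On the uniform consistency of Bayes estimates for multinomial probabilities. *Ann. Statist.* 18, 1317–1327.

Gautschi, W. (2004). *Orthogonal Polynomials: Computation and Approximation.* Oxford University Press.

Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29, 1233–1263.

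Ghosh, S., Guntuboyina, A., Mukherjee, S. and Tran, H.-S. (2026). Gaussian mixtures and non-parametric likelihoods through the lens of statistical mechanics. arXiv:2603.23196.

Harish-Chandra (1957). Differential operators on a semisimple Lie algebra. *Amer. J. Math.* 79, 87–120.

Itzykson, C. and Zuber, J.-B. (1980). The planar approximation. II. *J. Math. Phys.* 21, 411–421.

Karlin, S. and Studden, W. J. (1966). *Tchebycheff Systems.* Interscience.

Kleijn, B. J. K. and van der Vaart, A. W. (2006). Misspecification in infinite-dimensional Bayesian statistics. *Ann. Statist.* 34, 837–877.

Lijoi, A., Mena, R. H. and Prünster, I. (2007). Controlling the reinforcement in Bayesian non-parametric mixture models. *J. R. Stat. Soc. B* 69, 715–740.

Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. *Ann. Statist.* 11, 86–94.

Lindsay, B. G. and Roeder, K. (1993). Uniqueness of estimation and identifiability in mixture models. *Canad. J. Statist.* 21, 139–147.

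Lo, A. Y. (1984). On a class of Bayesian nonparametric estimates: I. Density estimates. *Ann. Statist.* 12, 351–357.

Nguyen, X. (2013). Convergence of latent mixing measures in finite and infinite mixture models. *Ann. Statist.* 41, 370–400.

Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25, 855–900.

Polyanskiy, Y. and Sellke, M. (2025). Nonparametric MLE for Gaussian location mixtures: certified computation and generic behavior. arXiv:2503.20193.

Scricciolo, C. (2014). Adaptive Bayesian density estimation in $L^p$-metrics with Pitman–Yor or normalized inverse-Gaussian process kernel mixtures. *Bayesian Anal.* 9, 475–520.

Soloff, J. A., Guntuboyina, A. and Sen, B. (2025). Multivariate, heteroscedastic empirical Bayes via nonparametric maximum likelihood. *J. R. Stat. Soc. B* 87, 1–32.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48, 1981–2007.

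Zhang, C.-H. (2009). Generalized maximum likelihood estimation of normal mixture densities. *Statist. Sinica* 19, 1297–1318.

---

# Supplementary Material

Auxiliary results and equations carry the prefix SM.

## Proofs of Section 2

For bounded $g\ge-1$, the generalized gamma measure satisfies
$$
\mathbb E\,e^{-\int g\,d\tilde\mu}=\exp\Big\{-\frac\alpha\sigma\int\big((1+g)^\sigma-1\big)\,dP_0\Big\}. \tag{SM1}
$$
Fix a probability vector $(w_1,\dots,w_k)$, Borel sets $B_l\subseteq\Theta$, numbers $\eta,\delta\in(0,1/2]$ and $t\ge1+4\alpha\delta^{-\sigma}$. A decomposition $\tilde\mu=\sum_{l\le k}s_l\delta_{\theta_l}+\mu'$ into $k$ distinct atoms and a remainder is *admissible* if
$$
\theta_l\in B_l,\qquad \frac{t\eta}{4k}\le s_l-tw_l\le\frac{t\eta}{2k},\qquad\mu'(\Theta)\le\frac{t\delta}2 .
$$

**Lemma SM1.** *Let $g\ge0$ be bounded. If $\Phi\ge0$ satisfies $\Phi(\tilde\mu)\ge e^{-\int g\,d\mu'}$ for every admissible decomposition, then*
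$$
\mathbb E\,\Phi(\tilde\mu)\ge\prod_lP_0(B_l)\,\exp\Big\{-(1+\eta)t-Ck\log\frac{kt}\eta-\frac\alpha\sigma\Big(\int g^\sigma dP_0+\delta^{-\sigma}\Big)\Big\}.
$$

*Proof.* If an admissible decomposition exists, then $\tilde\mu(\Theta)\le2t$, so there are at most $(8k/\eta)^k$ of them. The interval prescribed for $s_l$ has Lévy measure at least $c(\eta/k)t^{-\sigma}e^{-tw_l-t\eta/k}$. Summing over decompositions with the multivariate Mecke formula gives
$$
\mathbb E\,\Phi\ge\prod_lP_0(B_l)\,e^{-(1+\eta)t-Ck\log(kt/\eta)}\,\mathbb E\big[e^{-\int(g+1/\delta)\,d\tilde\mu}\,\mathbf 1\{\tilde\mu(\Theta)\le t\delta/2\}\big].
$$
Under the law tilted by $e^{-\int(g+1/\delta)d\tilde\mu}$, the total mass has mean at most $\alpha\delta^{1-\sigma}\le t\delta/4$. The event therefore has tilted probability at least $1/2$. Conclude by (SM1) and the subadditivity of $x\mapsto x^\sigma$. ∎

**Proof of Proposition 1.** For the generalized gamma process, apply Lemma SM1 with $B_l=\Theta$, $g=0$, $\delta=\eta$ and $t=1+4\alpha\eta^{-\sigma}$. In an admissible decomposition $s_l/\tilde\mu(\Theta)\ge w_l/(1+\eta)\ge(1-\eta)w_l$, which gives (2).

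For the Pitman–Yor process, let $T_l=1-p_1-\dots-p_l$ in stick-breaking order. With $\mathrm B$ the beta function, $(p_1,\dots,p_k)$ has density
$$
T_k^{\alpha+kd-1}\prod_{l<k}T_l^{-1}\prod_{l\le k}\frac{p_l^{-d}}{\mathrm B(1-d,\alpha+ld)}\ \ge\ \frac{T_k^{\alpha+kd}}{\mathrm B(1-d,\alpha+d)^k}.
$$
The box $0\le p_l-(1-\eta)w_l\le\eta/(2k)$ has volume $(\eta/2k)^k$, and $T_k\ge\eta/2$ on it. This proves (2) with $\sigma=0$. The constant is locally uniform in $(\alpha,d)$, and any hyperprior charges some compact set of parameters. ∎

## Proofs of Section 3

Fix $N\ge1$. The letter $K$ denotes a quantity $C^N$, where $C>1$ depends only on $M$ and may change. For $k\le4N$ and each constant $C_0$,
$$
N^k/K\le k!\le KN^k,\qquad\max(1,|x|/\sqrt N)^k\le e^{4\sqrt N|x|},\qquad\int e^{C_0\sqrt N|x|}d\gamma\le K. \tag{SM2}
$$

We begin with some facts on exponential polynomials. Let $Z=(\zeta_0,\dots,\zeta_k)$ be a list of points of $\Theta$, with repetitions allowed. We write $g[Z]$ for the divided difference of $g$ at $Z$, and $E_Z(x)$ for that of $\theta\mapsto e^{\theta x}$.

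By the Hermite–Genocchi formula, $E_Z(x)$ is $x^k/k!$ times an average of $e^{\theta x}$ over $\theta\in\Theta$. Hence
$$
E_Z\ge0\ \text{ if $k$ is even},\qquad\int|E_Z|\,e^{2M|x|}\,d\gamma\le KN^{-k/2}\quad(k\le4N). \tag{SM3}
$$
Let $\mathcal E(Z)$ be the $(k+1)$-dimensional space of real solutions of $\prod_i(\partial-\zeta_i)u=0$. Since $(\partial-\zeta_0)E_Z=E_{\zeta_1,\dots,\zeta_k}$, every $u\in\mathcal E(Z)$ has at each point $x_0$ the Newton expansion
$$
u(x)=\sum_{l=0}^kb_lE_{\zeta_0,\dots,\zeta_l}(x-x_0),\qquad b_l=\Big[\prod_{i<l}(\partial-\zeta_i)u\Big](x_0). \tag{SM4}
$$

For a list $Z=(z_1,\dots,z_j)$ and $x\ge0$, the same formula gives $E_{M,Z}(x)=e^{Mx}J_Z(x)$, where $J_\emptyset=1$ and
$$
J_Z(x)=\int_{t_i\ge0,\ \sum t_i\le x}e^{-\sum_i(M-z_i)t_i}\,dt .
$$
This function is nondecreasing. For $\kappa\ge1$, the definition gives
$$
\begin{gathered}
J_{Z,Z'}(x)\le J_Z(x)J_{Z'}(x)\le J_{Z,Z'}(2x),\qquad J_Z(\kappa x)\le\kappa^jJ_Z(x),\\
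J_z(x)\le\frac1{M-z},\qquad J_Z(x)\ge e^{-2Mx}\frac{x^j}{j!}.
\end{gathered} \tag{SM5}
$$
Statements for $x\le0$ follow by the reflection $(x,\theta)\mapsto(-x,-\theta)$.

For a list $Y$ of real numbers, put $p_Y(x)=\prod_{y\in Y}(x-y)/(\sqrt N+|y|)$. Zeros are counted with multiplicity.

**Lemma SM2.** *Let $Z$ have $k+1$ entries and let $Y$ have $k\le4N$ entries.*

1. *A nonzero $u\in\mathcal E(Z)$ has at most $k$ real zeros. If it has exactly $k\ge1$ and is positive near $+\infty$, then for $\zeta\in Z$ the function $(\partial-\zeta)u$ has $k-1$ real zeros, interlacing those of $u$, and is positive near $+\infty$.*
2. *There is a probability $\pi$ on $\Theta$ such that $u_{Z,Y}(x):=p_Y(x)\int e^{tx}d\pi(t)$ lies in $\mathcal E(Z)$. Every element of $\mathcal E(Z)$ vanishing on $Y$ is a multiple of it.*
3. *On $\mathbb R$ we have $e^{-M|x|}|p_Y|\le|u_{Z,Y}|\le e^{M|x|}|p_Y|\le e^{(4\sqrt N+M)|x|}$. Moreover $\int_{|x|\le\sqrt N}p_Y^2\,d\gamma\ge1/K$. For any $l\le4N$ points $\zeta_i'\in\Theta$, we have $\big|[\prod_{i<l}(\partial-\zeta'_i)u_{Z,Y}](0)\big|\le KN^{l/2}$.*

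*Proof.* Point 1 is Rolle's theorem for $e^{-\zeta x}u$, with induction on $k$. The sign holds because $e^{-\zeta x}u$ increases from $0$ after its largest zero.

For point 2, first take distinct points. The Harish-Chandra–Itzykson–Zuber formula states that
$$
\det(e^{\zeta_iy_j})_{i,j=0}^k=c_k\prod_{i<j}(\zeta_j-\zeta_i)(y_j-y_i)\int\exp\Big(\sum_jy_j\big(Q^*\mathrm{diag}(Z)Q\big)_{jj}\Big)\,dQ,
$$
where $c_k>0$ and $dQ$ is the Haar probability on the unitary group. Take $(y_0,\dots,y_k)=(Y,x)$. The left side lies in $\mathcal E(Z)$. The diagonal entries on the right lie in $\Theta$, so the right side is a nonzero multiple of $p_Y(x)\int e^{tx}d\pi(t)$ for some $\pi$.

Repeated points follow by a limit. Along a subsequence the measures $\pi$ converge weakly, and the functions converge locally uniformly on $\mathbb C$, so the differential equation passes to the limit. Uniqueness up to a multiple follows from point 1.

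In point 3, the pointwise bounds follow from point 2 and (SM2). The integral $\int_{-1}^1\log\frac{|s-y|}{1+|y|}\,ds$ is bounded below uniformly in $y\in\mathbb R$, so Jensen's inequality gives the integral bound. Finally, $|u_{Z,Y}|\le e^{M\sqrt N}$ on the complex disc of radius $\sqrt N$. Cauchy's estimates give $|u_{Z,Y}^{(i)}(0)|\le K\,i!\,N^{-i/2}\le KN^{i/2}$, and expanding the product gives the last claim. ∎

Given $z_1,z_2,\ldots\in\Theta$, define
$$
U_j=(M,-M,z_1,\dots,z_j),\qquad V_j=(M,-M,z_1,z_1,\dots,z_j,z_j),\qquad P_j(\theta)=\prod_{i\le j}(\theta-z_i).
$$
Set $\lambda=A\sqrt N$, where $A\ge2$ depends only on $M$ and is chosen in the proof of Lemma SM4. The next lemma handles observations far from the origin.

**Lemma SM3.** *Let $j\le N$, $Z=(z_1,\dots,z_j)$ and $x\ge6\lambda$.*

1. *If $w=\pm u_{Z^*,Y^*}$, where $Z^*$ is an initial segment of $(V_j,0)$, then $|w(x)|\le KN^je^{Mx}J_Z(x)^2$.*
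2. *If $Y$ has $j+1$ entries, all at most $2\lambda$ and at least $j$ of them in $[-2\lambda,2\lambda]$, then $u_{U_j,Y}(x)\ge N^{j/2}e^{Mx}J_Z(x)/K$.*

*The reflected statements hold for $x\le-6\lambda$.*

*Proof.* For point 1, let $Z'=(-M,z_1,z_1,\dots,z_j,z_j,0)$. Let $Z'_l$ be its first $l$ entries and $Z''_l$ the others. By (SM4) at $0$ and Lemma SM2,
$$
|w(x)|\le Ke^{Mx}\sum_lN^{l/2}J_{Z'_l}(x).
$$
By (SM5) and (SM2),
$$
J_{Z'_l}(x)J_{Z''_l}(\sqrt N)\le J_{Z'}(2x)\le KJ_Z(x)^2,\qquad J_{Z''_l}(\sqrt N)\ge N^{-(2j+2-l)/2}/K .
$$
Summing over $l$ proves the claim.

For point 2, order $U_j$ as $(\zeta_0,\dots,\zeta_{j+1})=(M,z_1,\dots,z_j,-M)$. Put $u_0=u_{U_j,Y}$ and $u_{l+1}=(\partial-\zeta_l)u_l$. By Lemma SM2, $b_l:=u_l(2\lambda)\ge0$ for all $l\le j+1$.

For $l<j$, Rolle's theorem gives $u_l$ at least $j-l$ zeros in $[-2\lambda,2\lambda]$. Its largest zero $y_l$ thus lies in this interval, and $y_0\ge y_1\ge\cdots$. Iterating
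$$
u_l(t)=\int_{y_l}^te^{\zeta_l(t-s)}u_{l+1}(s)\,ds,\qquad t\ge y_l,
$$
produces an integral over a subset of $\{-2\lambda\le t_j\le\dots\le t_1\le3\lambda\}$. Therefore
$$
u_0(3\lambda)\le e^{5M\lambda}\frac{(5\lambda)^j}{j!}\sup_{[-2\lambda,3\lambda]}|u_j|\le KN^{-j/2}(b_j+b_{j+1}),
$$
where the last step uses (SM4) for $u_j\in\mathcal E(\zeta_j,\zeta_{j+1})$. Each factor of $p_Y(3\lambda)$ is at least $1/3$, so $u_0(3\lambda)\ge1/K$. It follows that $b_j+b_{j+1}\ge N^{j/2}/K$.

All terms of the expansion (SM4) of $u_0$ at $2\lambda$ are nonnegative for $x\ge2\lambda$. Keeping the last two, and using $x-2\lambda\ge2x/3$,
$$
u_0(x)\ge e^{M(x-2\lambda)}\big(b_jJ_Z(2x/3)+b_{j+1}J_{Z,-M}(2x/3)\big).
$$
By (SM5), both values of $J$ are at least $c\,J_Z(x/3)\ge c\,3^{-j}J_Z(x)$. ∎

For a finitely supported positive measure $\nu$, define
$$
\Lambda(\theta)=e^{\theta^2/2}q(\theta)=\int e^{\theta x}\,d(\gamma-\nu),\qquad R_j(\theta)=-\Lambda[V_j,\theta]=\int E_{V_j,\theta}\,d(\nu-\gamma).
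$$
Write $\|u\|_\nu^2=\int u^2e^{-M|x|}d\nu$. The next lemma is the central step.

**Lemma SM4.** *There is $\tau\in(0,1]$ of the form $1/K$ with the following property. Suppose that $\Lambda(\pm M)=0$, that $r\le N$, and that $R_j\ge0$ on $\Theta$ for $j\le r$. Suppose also that $R_j(z_{j+1})\le\tau N^{-j}$ and $R_j'(z_{j+1})=0$ for $j<r$. Then $\|u\|^2\le K\|u\|_\nu^2$ for all $u\in\mathcal E(U_r)$.*

*Proof.* In the first three steps we take $j\le r$ and $u=u_{U_j,Y}$, and prove $\|u\|_\nu^2\ge1/K$.

*First step: an auxiliary function.* Split $Y$ into the list $Y_0$ of its entries in $[-2\lambda,2\lambda]$ and the list $Y_1$ of the others. Define
$$
S=\begin{cases}\emptyset&\text{if $Y_1$ is empty},\\(\lambda\,\mathrm{sign}\,y)&\text{if }Y_1=(y),\\(-\lambda,\lambda)&\text{otherwise}.\end{cases}
$$
The list $Y^*=(Y_0,Y_0,S)$ has $2j+2$ entries in the first case and at most $2j+1$ in the others. Let $Z^*$ be the initial segment of $(V_j,0)$ with one more entry than $Y^*$. Put $w=\pm u_{Z^*,Y^*}$, with the sign that makes $w\ge0$ on $[-\lambda,\lambda]$. Then $w\le0$ on $[\lambda,\infty)$ if $\lambda\in S$, and symmetrically for $-\lambda$.

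On $[-\sqrt N,\sqrt N]$ we have $w\ge e^{-M\sqrt N}p_{Y_0}^2/9$, so this interval contributes at least $1/K$ to $\int w\,d\gamma$. On the other hand,
$$
\int_{|x|>\lambda}|w|\,d\gamma\le e^{-AN}\int e^{(5\sqrt N+M)|x|}d\gamma\le Ke^{-AN}.
$$
Neither $K$ depends on $A$. We fix $A$ so large that $\int w\,d\gamma\ge1/K$.

*Second step: passing from $\gamma$ to $\nu$.* Expand $w$ at $0$ along $(V_j,0)$, with coefficients $b_l$. The integral against $\nu-\gamma$ of the $l$-th basis function equals:

- $0$ for $l=0,1$;
- $R_i(z_{i+1})$ for $l=2i+2$, and $R_i'(z_{i+1})=0$ for $l=2i+3$, where $i<j$;
- $R_j(0)\ge0$ for $l=2j+2$.

If $Y_1$ is empty, then $b_{2j+2}>0$ by repeated use of point 1 of Lemma SM2. Otherwise $b_{2j+2}=0$. Hence
$$
\int w\,d\nu\ge\int w\,d\gamma-\sum_{i<j}KN^{i+1}\,\tau N^{-i}.
$$
None of these constants depends on $\tau$. We fix $\tau=1/K$ so small that $\int w\,d\nu\ge1/K$.

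*Third step: $w\le Ku^2e^{-M|x|}$ on $\mathbb R$.* Only points with $w(x)>0$ matter. At such a point, $x<\lambda$ if $Y_1$ has a positive entry, and $x>-\lambda$ if it has a negative one. Each factor of $p_{Y_1}(x)$ then has modulus at least $1/4$. If $|x|\le6\lambda$, Lemma SM2 gives
$$
w\le Kp_{Y_0}^2\le Kp_Y^2\le Ku^2e^{-M|x|}.
$$
If $x>6\lambda$, then $\lambda\notin S$. So $Y_1$ is empty or consists of one negative entry, and the two parts of Lemma SM3 give the claim. The case $x<-6\lambda$ is symmetric.

Together with the second step, this proves $\|u\|_\nu^2\ge1/K$. Since $\|u\|^2\le K$ by Lemma SM2, we obtain
$$
\|u\|^2\le K\|u\|_\nu^2\quad\text{for all }u\in\mathcal E(U_j)\text{ with $j+1$ real zeros}. \tag{SM6}
$$

*Fourth step: general $u$.* Inequality (SM6) also holds for $u=e^{Mx}$. Indeed, $\Lambda=(M^2-\theta^2)R_0\ge0$ gives $\nu(\mathbb R)\le1$, and $\Lambda(M)=0$ then gives $\int_{x\ge0}e^{Mx}d\nu\ge e^{M^2/2}-1$.

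Apply Gram–Schmidt to $\mathcal E(M)\subset\mathcal E(U_0)\subset\dots\subset\mathcal E(U_r)$ for the norm $\|\cdot\|_{\nu+\eta\gamma}$, with $\eta>0$. The new basis element $g\in\mathcal E(U_j)$ changes sign at $j+1$ points. Suppose instead that it changed sign only on a list $Y$ of at most $j$ points. Then a function $u_{Z,Y}$ of the preceding space would have the same sign changes, contradicting orthogonality.

By (SM6), each of the $r+2$ orthonormal functions satisfies $\|g\|\le K$. The Cauchy–Schwarz inequality gives $\|u\|\le K\|u\|_{\nu+\eta\gamma}$ on $\mathcal E(U_r)$. Let $\eta\to0$. ∎

**Proof of Proposition 3.** Let $\varepsilon=\int q\,d(G+G')+\|h\|_\nu^2$.

*First step: artificial observations.* Replacing $\nu$ by $(1-\eta)\nu$ and letting $\eta\to0$ at the end, we may assume $\Lambda>0$ on $\Theta$. For large $y$, choose $\beta_\pm$ so that
$$
g(\theta)=\beta_+e^{(\theta-M)y}+\beta_-e^{-(\theta+M)y}
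$$
agrees with $\Lambda$ at $\pm M$. Then $\beta_\pm\to\Lambda(\pm M)>0$ as $y\to\infty$. If $y^2>\max_\Theta\Lambda''/\Lambda$, then $(\Lambda-g)''<y^2(\Lambda-g)$. This excludes a negative interior minimum of $\Lambda-g$, so $g\le\Lambda$ on $\Theta$.

Add to $\nu$ the measure $\nu'=e^{-My}(\beta_+\delta_y+\beta_-\delta_{-y})$, which replaces $\Lambda$ by $\Lambda-g$. Since $|h|\le e^{M|x|}$,
$$
\|h\|_{\nu'}^2\le\int(F_G+F_{G'})\,d\nu'=\int e^{-\theta^2/2}g\,d(G+G')\le\int q\,d(G+G').
$$
So $\varepsilon$ at most doubles. From now on $\nu$, $\Lambda$ and $\varepsilon$ refer to the enlarged measure, for which $\Lambda\ge0$ and $\Lambda(\pm M)=0$.

For any $j\le N$ and any nodes $Z=(z_1,\dots,z_j)$, (SM3) and (SM5) give
$$
R_j(M)\ge\beta_+J_{M,-M,Z,Z}(y)-K\ge\beta_+\frac y2\,\frac{e^{-2M}}{(2N+1)!}-K,
$$
and similarly at $-M$. We fix $y$ so large that $R_j(\pm M)>1$ for all such $j$ and $Z$. No later constant depends on $y$.

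*Second step: greedy choice of the nodes.* We have $R_0=\Lambda/(M^2-\theta^2)\ge0$. Suppose that $z_1,\dots,z_j$ have been chosen, and let $c_j=\min_\Theta R_j$. Stop if $j=N$ or $c_j>\tau N^{-j}$. Otherwise let $z_{j+1}$ minimize $R_j$. It is an interior point by the first step, so $R_j'(z_{j+1})=0$ and
$$
R_{j+1}(\theta)=\frac{R_j(\theta)-c_j}{(\theta-z_{j+1})^2}\ge0 .
$$
Let $r$ be the stopping index. The hypotheses of Lemma SM4 hold, and
$$
\Lambda=(M^2-\theta^2)\Big(\sum_{j<r}c_jP_j^2+P_r^2R_r\Big)\ge mR_r,\qquad m(\theta):=(M^2-\theta^2)P_r(\theta)^2 .
$$
Put $\Sigma=e^{-\theta^2/2}(G+G')$. Then
$$
\int mR_r\,d\Sigma\le\varepsilon,\qquad N^{-r}\int m\,d\Sigma\le K(\varepsilon+N^{-N}). \tag{SM7}
$$
The second bound uses $R_r>\tau N^{-r}$ if $r<N$, and $m\le K$ if $r=N$.

*Third step: interpolation.* Newton interpolation of $\theta\mapsto e^{\theta x}$ at $U_r$ gives $h=u+v$, with $u\in\mathcal E(U_r)$ and
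$$
v(x)=\int(\theta^2-M^2)P_r(\theta)E_{U_r,\theta}(x)\,e^{-\theta^2/2}\,d(G-G')(\theta).
$$
For $x\ge0$ and $Z=(z_1,\dots,z_r)$, (SM5) gives $(M^2-\theta^2)J_{-M,Z,\theta}\le J_Z$. It also gives $J_ZJ_{-M,Z,\theta}\le4^{r+1}J_{-M,Z,Z,\theta}$. By these two bounds and reflection, for all real $x$,
$$
(M^2-\theta^2)E_{U_r,\theta}(x)^2e^{-M|x|}\le4^{r+1}E_{V_r,\theta}(x).
$$
The Cauchy–Schwarz inequality now yields
$$
v(x)^2e^{-M|x|}\le K\int m(\theta)E_{V_r,\theta}(x)\,d\Sigma(\theta).
$$
By (SM3) and the definition of $R_r$, we have $\int E_{V_r,\theta}\,d\nu\le R_r(\theta)+KN^{-r}$ and $\int E_{V_r,\theta}\,e^{2M|x|}d\gamma\le KN^{-r}$. Hence (SM7) gives
$$
\|v\|_\nu^2+\|v\|^2\le K(\varepsilon+N^{-N}).
$$
Finally, Lemma SM4 gives $\|u\|\le K(\|h\|_\nu+\|v\|_\nu)$, and $\|h\|\le\|u\|+\|v\|$. ∎

**Proof of Theorem 2.** Since $\psi(t)\ge(\sqrt t-1)^2$ and $F_G,F_{\hat G}\le e^{M|x|}$,
$$
\Psi(G)\ge\int\big(\sqrt{F_G}-\sqrt{F_{\hat G}}\big)^2d\nu\ge\tfrac14\|F_G-F_{\hat G}\|_\nu^2. \tag{SM8}
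$$
Apply Proposition 3 with $G'=\hat G$ and use (5). For the last claim, take the least $N$ with $N^N\ge n$. ∎

## Proofs of Section 4

Throughout we may assume that $n$ is large. We first approximate an arbitrary mixture from below, on an arbitrarily long range.

**Lemma SM5.** *Let $G^\circ\in\mathcal P(\Theta)$ and $a_\pm\ge0$. There are $k\le2\log n$, a probability vector $w$ and intervals $B_l\subseteq\Theta$ with*
$$
\prod_l|B_l|\ge\frac{n^{-2k}}{(1+a_+)(1+a_-)},
$$
*such that every $H=\sum_lw_l\delta_{\theta_l}$ with $\theta_l\in B_l$ satisfies*
$$
F_H(x)\ge(1-C/n)F_{G^\circ}(x),\qquad F_H(x)\ge\frac cn\,e^{M|x|}\qquad(-a_-\le x\le a_+).
$$

*Proof.* Let $N=\lceil\log n\rceil$ and $\rho=e^{-\theta^2/2}G^\circ$. If $\rho$ has at most $N$ support points in $(-M,M)$, put $\rho'=\rho$. Otherwise let $\rho'$ be its Gauss–Lobatto rule (Gautschi, 2004). This is a positive measure, carried by $\pm M$ and $N$ interior points $z_i$, with the same moments as $\rho$ up to order $2N+1$. Interpolation at $V_N$ gives, for all real $x$,
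$$
\int e^{\theta x}d(\rho'-\rho)=\int(M^2-\theta^2)P_N(\theta)^2E_{V_N,\theta}(x)\,d\rho\ge0 .
$$
In both cases $G'=e^{\theta^2/2}\rho'$ satisfies $F_{G'}\ge F_{G^\circ}$. Integrating against $\gamma$ and using (SM3) shows that its mass is at most $1+KN^{-N}\le1+1/n$.

Move each atom of $G'$ lying within $1/n$ of an endpoint to that endpoint. Let every other atom $\theta$ move anywhere in $[\theta,\theta+n^{-2}]$. In each move $\theta\to\theta'$, the point $\theta$ is a convex combination of $\theta'$ and an endpoint, with weight at most $C/n$ on the endpoint. By convexity,
$$
e^{\theta x}\le e^{\theta'x}+\frac Cn\big(e^{Mx}+e^{-Mx}\big).
$$
Adding mass $C_0/n$ at each endpoint, with $C_0$ large, covers this loss and leaves mass $1/n$ to spare.

Finally, let the atom at $\pm M$ move inwards by at most $1/(n(1+a_\pm))$. On $[-a_-,a_+]$ this multiplies $e^{\theta x}$ by at least $1-1/n$. The changes in $e^{-\theta^2/2}$ and the normalization contribute factors $1+O(1/n)$. ∎

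**Proof of Theorem 4.**

*First step: removing the extreme observations.* Let $a_+=\max(0,\max_ix_i)$ and $a_-=\max(0,-\min_ix_i)$. Delete one observation equal to $a_+$ if $a_+>0$, and one equal to $-a_-$ if $a_->0$. Let $\ell(G)$ be the product of $F_G(x_i)$ over the remaining $n'\ge n-2$ observations. Let $G^\circ$ maximize $\ell$, and let $\mathcal D^\circ$ be the corresponding deficit. Put
$$
b(G)=F_G(a_+)F_G(-a_-),\qquad b^*=e^{M(a_++a_-)},\qquad\omega=\frac{b^*}{(1+a_+)(1+a_-)}.
$$
Since $e^{-M^2/2}\le F_G(0)\le1$, the full product $\prod_iF_G(x_i)$ lies between $b\ell$ and $e^{M^2}b\ell$.

Separating pairs of distinct atoms from pairs of equal atoms,
$$
\int b\,d\Pi\le F_{P_0}(a_+)F_{P_0}(-a_-)+\int e^{\theta(a_+-a_-)}dP_0\le C\omega .
$$
Here we used $\int e^{\theta x}dP_0\le Ce^{M|x|}/(1+|x|)$. For the second term we also used, with $a_0=\min(a_+,a_-)$, the bounds $(1+a_+)(1+a_-)\le(1+a_0)^2(1+|a_+-a_-|)$ and $(1+a_0)^2e^{-2Ma_0}\le C$.

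*Second step: the denominator.* Apply Lemma SM5, and use (2) with $\eta=n^{-1/(1+\sigma)}$. Set $\kappa_n=\log^2n+n^{\sigma/(1+\sigma)}$. The locations are independent of the weights. So, with prior probability at least $e^{-C\kappa_n}/((1+a_+)(1+a_-))$, we have $G\ge(1-\eta)H$ for some $H$ as in that lemma. On this event $b(G)\ge cn^{-2}b^*$ and $\ell(G)\ge ce^{-2n\eta}\ell(G^\circ)$. Hence
$$
\int b\ell\,d\Pi\ge e^{-C\kappa_n}\,\omega\,\ell(G^\circ).
$$

*Third step: conclusion.* The factor $\omega$ cancels in Bayes' formula, leaving
$$
\Pi_n(\mathcal D^\circ>y)\le e^{C\kappa_n-n'y},\qquad\text{so that}\qquad\mathbb E_n\mathcal D^\circ\le C\kappa_n/n .
$$
The full likelihood of $\hat G$ is at least that of $H$, and $b(\hat G)\le b^*$. Thus $\ell(\hat G)\ge cn^{-2}\ell(G^\circ)$, that is, $\mathcal D^\circ(\hat G)\le C\log n/n$. Apply Theorem 2 for the reduced data set to both $G$ and $\hat G$. The triangle inequality gives the first claim. The bound on $\mathcal W_H$ follows from (3), by coupling each posterior with the point mass at $\hat G$.

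For $\mathcal W_{\rm BL}$, let $m_j(G)=\int\theta^jdG$. The Hermite expansion $F_G=\sum_jm_j(G)\mathrm{He}_j/j!$ gives
$$
|m_j(G)-m_j(\hat G)|\le\sqrt{j!}\,\|F_G-F_{\hat G}\| .
$$
By Jackson's theorem, a $1$-bounded $1$-Lipschitz function on $\Theta$ is within $C/s$ of a polynomial of degree $s$. This polynomial is bounded on $\Theta$, so its coefficients are at most $C^s$. Therefore
$$
\mathrm{BL}(G,\hat G)\le C/s+C^s\sqrt{s!}\,\|F_G-F_{\hat G}\|.
$$
Take $s=\lceil c\log n/\log\log n\rceil$ with $c$ small. ∎

Both lower bounds rest on the following estimate. Put $s(G)=d_H(G,\delta_0)$.

**Lemma SM6.** *We have $s(G)\asymp|m_1(G)|+m_2(G)$ on $\mathcal P(\Theta)$. If the $x_i$ are i.i.d. standard normal, then with probability at least $1-\epsilon$, simultaneously for all $G$,*
$$
e^{-Cns(G)^2-C_\epsilon}\le\prod_iF_G(x_i)\le e^{-cns(G)^2+C_\epsilon}.
$$

*Proof.* Let $\bar s=|m_1|+m_2$. Taylor's formula in $\theta$ gives $|F_G-1|+|F_G'|\le C\bar se^{2M|x|}$. By (3), $s^2\le\mathrm{KL}(\varphi\,|\,f_G)\le C\bar s^2$.

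Conversely, test $f_G-\varphi$ against $\cos(x/M)$ and $\sin(x/M)$. This gives $\|f_G-\varphi\|_1\ge cm_2$ and $\|f_G-\varphi\|_1\ge c|m_1|-Cm_2$. Hence $s\ge c\bar s$.

Let $\Delta_n$ be the difference between the empirical and the normal distribution functions. Since $|(\log F_G)'|\le Cse^{3M|x|}$, integration by parts gives
$$
\Big|\sum_i\log F_G(x_i)+n\,\mathrm{KL}(\varphi\,|\,f_G)\Big|\le C\sqrt n\,s\,\Xi_n,\qquad\Xi_n=\sqrt n\int e^{3M|x|}|\Delta_n(x)|\,dx .
$$
The binomial variance and the Gaussian tails give $\mathbb E\,\Xi_n\le C$. Conclude by Markov's and Young's inequalities. ∎

**Proof of Theorem 6.** We first show that a Dirichlet process with concentration $\alpha$ satisfies
$$
\Pi(s\le r)\asymp r^{1+\alpha}\qquad(0<r\le1). \tag{SM9}
$$
This agrees with the exponent in the evidence lower bound of Ascolani (2026). By Lemma SM6 we may replace $s$ by $\bar s$.

Write $G=p\delta_\theta+(1-p)G'$, with $p\sim\mathrm{Beta}(1,\alpha)$, $\theta\sim P_0$ and $G'\sim\Pi$ independent. The event $\{1-p\le cr,\ |\theta|\le cr\}$ gives the lower bound.

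For the upper bound, put $m'=m_2(G')$. The identity of Cifarelli and Regazzini (1990) reads
$$
\mathbb E(1+tm')^{-\alpha}=\exp\Big\{-\alpha\int\log(1+t\theta^2)\,dP_0\Big\}.
$$
Multiplying by $t^\alpha$ and letting $t\to\infty$ shows that $\mathbb E\,m'^{-\alpha}<\infty$. Let $\Omega=\{(1-p)m'\le r\}$. Then $\mathbb P(\Omega)\le r^\alpha\,\mathbb E\,m'^{-\alpha}\le Cr^\alpha$, and $m'\le2r$ on $\Omega\cap\{p<1/2\}$. The density of $P_0$ is bounded, so
$$
\Pi(m_2\le r)\le C\,\mathbb E\big[\sqrt{r/p}\,\mathbf 1_\Omega\big]\le Cr^{\alpha+1/2}.
$$
Given $(p,G')$, the event $|m_1(G)|\le r$ has probability at most $\min(1,Cr/p)$. Splitting at $p=1/2$,
$$
\Pi(\bar s\le r)\le Cr\,\mathbb P(\Omega)+Cr^{3/4}\,\mathbb E[p^{-3/4}]\,\mathbb P(m'\le2r)\le Cr^{1+\alpha}.
$$
This proves (SM9).

On the event of Lemma SM6, the normalizing constant of $\Pi^i_n$ is of order $n^{-(1+\alpha_i)/2}$. Hence $\Pi_n^i(s\le t/\sqrt n)\asymp t^{1+\alpha_i}$ for $0<t\le1$, with constants independent of $t$ and $n$.

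Say $\alpha_1<\alpha_2$. The function $\min\{t/\sqrt n,(2t/\sqrt n-s)_+\}$ is $1$-Lipschitz for $d_H$. Testing against it gives
$$
\mathcal W_H(\Pi_n^1,\Pi_n^2)\ge\frac t{\sqrt n}\big(ct^{1+\alpha_1}-C(2t)^{1+\alpha_2}\big),
$$
and the bracket is positive for a small fixed $t$. The last claim follows from Corollary 5. ∎

**Proof of Theorem 7.** Put $\delta=n^{-1/(2+\sigma)}$, so that $n\delta^2=\delta^{-\sigma}$. Write $\mathbb E$ for expectation under $\Pi^1$ and $T=\tilde\mu(\Theta)$.

*Point 1.* The claim is trivial if $a>\log n$, so assume the contrary. Let $\Upsilon$ denote a factor $e^{C(1+a)}$. Define
$$
q_+=(q-\delta)_+,\qquad\Gamma(G)=\mathcal D(G)-\int q_+\,dG=\int\min(q,\delta)\,dG+\Psi(G).
$$
Let $Q=(\alpha/\sigma)\int q_+^\sigma dP_0\le\alpha/\sigma$. Let $m^*\le Cn$ be the minimum of $j+Q(n/j)^\sigma$ over integers $j\ge1$, attained at $j^*$.

On $\{j-1<T\le j\}$, bound $e^{-n\int q_+dG}$ by $\exp\{T+1-j-(n/j)\int q_+d\tilde\mu\}$. By (SM1),
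$$
\mathbb E\,e^{-n\int q_+dG}\le C\sum_{j\ge1}e^{-j-Q(n/j)^\sigma}\le Cn\,e^{-m^*}. \tag{SM10}
$$

To bound the denominator, take $w$ and $B_l$ from Lemma SM5 with $G^\circ=\hat G$ and $a_\pm=a$. Consider an admissible decomposition with $\eta=1/n$ and $t=j^*+1+4\alpha\delta^{-\sigma}\le Cn$. The normalization $H'$ of its $k$ atoms dominates $(1-1/n)H$, so $\mathcal D(H')\le C/n$. Since $T\ge t$ and $q\le q_++\delta$,
$$
\int q\,dG\le\frac Cn+\delta^2+\frac1t\int q_+\,d\mu'.
$$
At the observations, the ratios $F_G/F_{\hat G}$ and $F_{H'}/F_{\hat G}$ lie in $[1/\Upsilon,\Upsilon]$ and differ by at most $\Upsilon\delta$. On this interval $\psi(r)$ and $(r-1)^2$ agree up to a factor $\Upsilon$. Thus $\Psi(G)\le\Upsilon(\Psi(H')+\delta^2)\le\Upsilon\delta^2$. Lemma SM1 with $g=nq_+/t$ gives
$$
\mathbb E\,e^{-n\mathcal D(G)}\ge\exp\{-m^*-\Upsilon n\delta^2\}.
$$
With (SM10), we get $\Pi_n^1(\Gamma>y)\le Cn\,e^{\Upsilon n\delta^2-ny}$. Hence $\mathbb E_n\Gamma^2\le\Upsilon\delta^4$.

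Let $G_1$ be the restriction of $G$ to $\{q\le\delta\}$. The removed mass is at most $\Gamma/\delta$, and $\int q\,dG_1\le\Gamma$. Since $q(\pm M)\ge0$, we have $\int e^{M|x|}d\nu\le C$. Therefore (SM8) gives
$$
\|F_{G_1}-F_{\hat G}\|_\nu^2\le C(\Gamma+\Gamma^2/\delta^2).
$$
Proposition 3 and the bound $\|F_G-F_{G_1}\|\le C\Gamma/\delta$ yield $\mathbb E_n\|F_G-F_{\hat G}\|^2\le L_n\Upsilon\delta^2$. Combine this with Theorem 4 for $\Pi^2$.

*Point 2.* The event $m_2(G)\le r$ means $\int(\theta^2/r-1)\,d\tilde\mu\le0$. By (SM1) and Markov's inequality, $\Pi^1(s\le r)\le Ce^{-cr^{-\sigma}}$. On the other hand, (2) with $k=1$ gives, for small $r$,
$$
\Pi^1(s\le r)\ge e^{-Cr^{-\sigma}},\qquad\Pi^2(s\le r)\ge r^C .
$$
On the event of Lemma SM6 it follows that
$$
\Pi_n^1(s\le t\delta)\le C\exp\{(C-ct^{-\sigma})\delta^{-\sigma}\},
$$
which tends to $0$ for a small fixed $t$. The same lemma gives $\int s\,d\Pi_n^2\le C\sqrt{\log n/n}=o(\delta)$. Testing against the $1$-Lipschitz function $s$ proves point 2.

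The final claim follows because $\max_i|x_i|\le2\sqrt{\log n}$ with probability tending to one. ∎

**Proof of Proposition 8.** Take $M=R+1$, and let $\hat G$ maximize the likelihood over $\mathcal P(\Theta)$. For $\theta\ge M$ and $|x|\le R$ we have $\varphi(x-\theta)\le e^{-1/2}\varphi(x-R)$, and symmetrically for $\theta\le-M$. Hence $q\ge1-e^{-1/2}$ outside $\Theta$.

Identity (5) holds for all $G\in\mathcal P(\mathbb R)$. It gives $\mathcal D\ge0$ and $G(\Theta^c)\le C\mathcal D(G)$. Lemma SM5 and (2) with $\eta=1/n$ give $\int e^{-n\mathcal D}d\Pi^i\ge e^{-C\log^2n}$. Thus $\mathbb E_n\mathcal D\le C\log^2n/n$ for both priors.

Let $G_1$ be the restriction of $G$ to $\Theta$. At the observations, $e^{\theta x-\theta^2/2}\le e^{R^2/2}$ for all real $\theta$. The argument for (SM8) then gives
$$
\|F_{G_1}-F_{\hat G}\|_\nu^2\le C\big(\Psi(G)+G(\Theta^c)^2\big)\le C\mathcal D(G).
$$
Apply Proposition 3 to $G_1$ and $\hat G$, and use $d_H(G,G_1)^2\le G(\Theta^c)$. This yields $d_H(G,\hat G)^2\le L_n(\mathcal D(G)+1/n)$, and the result follows. ∎

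**Proof of Proposition 9.** Take $n$ a multiple of $4$, let $F_G(x)=\int e^{\theta\cdot x-|\theta|^2/2}dG$, and put
$$
F^*=e^{-1/16}\cosh1,\qquad q(\theta)=1-\frac{\cosh4\theta_1+\cosh4\theta_2}{2F^*}\,e^{-|\theta|^2/2}.
$$
The function $q$ vanishes at the four corners and is even in each coordinate. It is also strongly concave in each coordinate on $\Theta$, because
$$
-2F^*e^{|\theta|^2/2}\,\partial_1^2q\ge13\cosh4\theta_1-\cosh1>0 .
$$
Hence $q(\theta)$ is at least a constant times the distance from $\theta$ to the corners.

As in (5),
$$
\mathcal D(G):=\log F^*-\frac1n\sum_i\log F_G(x_i)=\int q\,dG+\frac1n\sum_i\psi\big(F_G(x_i)/F^*\big)\ge0 .
$$
The zeros of $\mathcal D$ are the measures on the corners whose two marginals are symmetric. These are the measures $G_t$, $t\in[0,1]$, with mass $t/2$ at each corner of the main diagonal and $(1-t)/2$ at the other two.

With prior probability at least $cn^{-6}$, the first two stick-breaking weights exceed $1/2-1/n$ and their atoms lie within $1/n$ of two opposite corners. On this event $\mathcal D\le C/n$. So $\int e^{-n\mathcal D}d\Pi^1\ge cn^{-6}$, and $\Pi^1_n(\mathcal D>\varepsilon_n)\to0$ for $\varepsilon_n=7\log n/n$.

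Suppose that $\mathcal D(G)\le\varepsilon_n$ and that each quadrant has mass at least $1/20$. By Markov's inequality, the balls $B_1,\dots,B_4$ of radius $C\varepsilon_n$ around the corners each have mass at least $1/40$. This event has prior probability at most
$$
40^4\,\mathbb E\prod_lG(B_l)=\frac{40^4}{4!}\prod_lP_0(B_l)\le C\varepsilon_n^8 .
$$
Its posterior probability is at most $Cn^6\varepsilon_n^8\to0$. By compactness, $\Pi_n^1$ therefore concentrates near the measures $G_t$ with $|2t-1|\ge4/5$.

Let $h(G)=16\int\theta_1\theta_2\,dG$, so that $h(G_t)=2t-1$. Then $\liminf\int h^2d\Pi^1_n\ge16/25$, while $\int h\,d\Pi_n^1=0$ by the symmetry $\theta_2\mapsto-\theta_2$. Since $\Pi^2=(1+h/2)\Pi^1$,
$$
\liminf\int h\,d\Pi^2_n=\frac12\liminf\int h^2\,d\Pi^1_n\ge\frac8{25}.
$$
The predictive mean of the product of the two coordinates is $\frac1{16}\int h\,d\Pi_n^i$. These two means stay apart, and the predictive densities have uniformly bounded fourth moments. Their $L^1$ distance is thus bounded away from $0$ for all large multiples $n$ of $4$. ∎
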